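\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[arrow,matrix,curve,cmtip]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The $C^*$-algebras of desingularized graphs]{The
$\boldsymbol{C^*}$-algebras of desingularized graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Drinen and Tomforde that the
$C^*$-algebra of an arbitrary directed graph is a full corner in the
$C^*$-algebra of its desingularization.  One identity yields both the
embedding and its injectivity, and one factorization of the generators
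shows that the range is a corner and that this corner is full.  The
argument works directly from the defining relations.  It needs no
uniqueness theorem, no ideal theory, and no analysis of the paths in
either graph.
\end{abstract}

\maketitle

%------------------------------------------------------------------------
\section{Introduction}
\label{sec-intro}
%------------------------------------------------------------------------

The practice of building $C^*$-algebras from combinatorial data and
partial isometries goes back to the work of Cuntz \cite{Cun} in 1977 and
of Cuntz and Krieger \cite{CK} in 1980.  In the late 1990s their algebras
became part of a theory of $C^*$-algebras of directed graphs
\cite{kprr,kpr,bprs}, in which much of the structure of the algebra can be
read from the graph.  At first no vertex was allowed to emit infinitely
many edges; such graphs are called row-finite.  In 2000 Fowler, Laca, and
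Raeburn \cite{flr} removed this restriction from the definition.

Drinen and Tomforde \cite{DT} then found a way to reduce the general case
to the row-finite one.  They attach an infinite tail to each sink and each
infinite emitter of a graph $E$, and they spread the edges leaving that
vertex along its tail.  This produces a row-finite graph $F$ without
sinks, called a desingularization of $E$.  Their main theorem
\cite[Theorem~2.11]{DT} says that $C^*(E)$ is isomorphic to a full corner
of $C^*(F)$.  From it they obtained criteria for simplicity and
descriptions of ideals, and it has since become a standard tool; see
\cite[Chapter~5]{Rae}.

There is a natural homomorphism $\phi : C^*(E) \to C^*(F)$, and one must
show that it is injective, that its range is a corner, and that the corner
is full.  These have been treated as three separate problems.  In
\cite{DT}, injectivity is proved by extending representations to a larger
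Hilbert space.  The range is found by matching paths in $E$ with paths in
$F$ and running an induction on the spanning elements $t_\mu t_\nu^*$ of
$C^*(F)$, and fullness is referred to an argument in \cite{bprs}.  Bates
and Pask \cite[Theorem~4.2]{BP} and Crisp and Gow \cite[Theorem~3.1]{CG},
who treat more general constructions, keep the induction.  For the other
two steps they use the gauge-invariant uniqueness theorem for arbitrary
graphs and the ideal theory of \cite{bhrs}.  There is also an approach
through equivalence of groupoids, due to Clark and Sims \cite{CS}.

In this paper we prove the theorem from the defining relations alone.
Each vertex $u$ of $F$ is reached from a vertex of $E$ by walking along a
tail, and this walk gives a partial isometry $w_u$.  Conjugating the
Cuntz-Krieger relation at $u$ by $w_u$ gives an identity that produces
$\phi$.  The same identity, read in $C^*(E)$ and tensored with a matrix
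unit, shows that $\phi$ is injective.  Finally, each generator of $C^*(F)$
factors as $w_u^*\phi(a)w_{u'}$, and the span of such elements is closed
under multiplication.  This settles the range and its fullness together.
We never need to know what the paths of $F$ look like, or that the
$t_\mu t_\nu^*$ span a dense subspace.  All sinks and infinite emitters
are handled at once, and the more general desingularizations of
\cite[Section~5]{DT} are included.

Section~\ref{sec-desing} contains the definitions and the entire proof.
In Section~\ref{sec-matrix} we note that the same formulas describe
$C^*(F)$ as an algebra of matrices over $C^*(E)$ and give the
correspondence between ideals.  Section~\ref{sec-conc} explains why the
infinite length of the tails causes no trouble.

Several ingredients come from earlier work.  The map $\phi$ is the one in
\cite{DT}, and the family in Lemma~\ref{lem-psi} is the Hilbert space
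construction of \cite[Lemma~2.10]{DT} recast with matrix units.  Matrix
units have been used in a similar way for other operations on graphs, for
instance in \cite[Proposition~5.1]{AGR} and \cite{ER}.  Conjugating edges
by paths in a tree is the classical device for presenting a fundamental
group.  Crisp \cite[Section~3]{Cr}, building on work of Szyma\'nski, used
it to compute corners of graph algebras, and his argument is the closest
precedent for our proof of Theorem~\ref{thm-corner}.  His theorem requires
a tree with no infinite paths, however, and he points out that it does not
apply to desingularization.

%------------------------------------------------------------------------
\section{The desingularized graph}
\label{sec-desing}
%------------------------------------------------------------------------

Our conventions are those of \cite{DT}.  A graph $E$ has a countable
vertex set $E^0$, a countable edge set $E^1$, and range and source maps
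$r,s : E^1 \to E^0$.  We call a vertex $v$ \emph{regular} if $s^{-1}(v)$
is finite and nonempty, and \emph{singular} otherwise.  Mutually
orthogonal projections $P_v$ ($v \in E^0$) and partial isometries $S_g$
($g \in E^1$) with mutually orthogonal ranges form a \emph{Cuntz-Krieger
$E$-family} if
\begin{enumerate}
\item $S_g^*S_g = P_{r(g)}$ for all $g$;
\item $S_gS_g^* \leq P_{s(g)}$ for all $g$;
\item $P_v = \sum_{s(g)=v} S_gS_g^*$ for all regular $v$.
\end{enumerate}
The algebra $C^*(E)$ is generated by such a family $\{s_g,p_v\}$, and for
any $E$-family $\{S_g,P_v\}$ in a $C^*$-algebra there is a
$*$-homomorphism with $s_g \mapsto S_g$ and $p_v \mapsto P_v$.

Recall that if a finite sum of projections is a projection, then the
summands are mutually orthogonal subprojections of the sum.  In
particular, for a graph without singular vertices, (2) and the
orthogonality of the ranges follow from the other requirements.

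\begin{defn}
\label{defn-desing}
Let $E$ be a graph.  Choose $d : E^1 \to \{0,1,2,\ldots\}$ so that
$d(g)=0$ whenever $s(g)$ is regular, and so that each of the sets
$$
G(v,n) := \{ g \in E^1 \,|\, s(g)=v \text{ and } d(g)=n \}
$$
is finite.  Write $v_0 := v$ for all $v \in E^0$.  The
\emph{desingularization} $F$ determined by $d$ is obtained by attaching a
tail
$$
\xymatrix{
v_0 \ar[r]^{e^v_1} & v_1 \ar[r]^{e^v_2} & v_2 \ar[r]^{e^v_3} & \cdots
}
$$
to each singular vertex $v$, and then replacing each $g \in G(v,n)$, for
all $v$ and $n$, by an edge $f_g$ from $v_n$ to $r(g)$.
\end{defn}

Listing the edges from each infinite emitter as $g_1,g_2,\ldots$ and
taking $d(g_j)=j-1$ gives the graphs of \cite[Definition~2.2]{DT}.  A
general $d$ gives those of \cite[Section~5]{DT}.

The edges of $F$ leaving $v_n$ are the $f_g$ with $g \in G(v,n)$ and, if
$v$ is singular, the edge $e^v_{n+1}$.  Thus every vertex of $F$ is
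regular.  When $v$ is regular in $E$ it has no tail, and we read any term
indexed by $v_1$ or $e^v_1$ as zero.

Fix $E$ and $F$, and let $\{t_x,q_u\}$ be the family generating $C^*(F)$.
For each vertex $u=v_n$ of $F$ and each $g \in E^1$, define
$$
w_u := q_v\, t_{e^v_1} \cdots t_{e^v_n}, \qquad
P_u := w_uw_u^*, \qquad
S_g := w_{s(f_g)}\, t_{f_g}.
$$
Thus $w_v = P_v = q_v$ for $v \in E^0$.  Relations (1) and (2) give
$w_u^*w_u = q_u$, so $w_u$ is a partial isometry and $w_u = w_uq_u$.
Since the $q_u$ are mutually orthogonal, we have
\begin{equation}
\label{eq-w}
w_u^*w_u = q_u \qquad \text{and} \qquad
w_uw_{u'}^* = \delta_{u,u'}P_u .
\end{equation}
The counterparts of the $P_u$ in $C^*(E)$ are the projections
$$
p_{v_n} := p_v - \sum_{s(g)=v,\ d(g)<n} s_gs_g^* \qquad (v_n \in F^0).
$$

Two lemmas precede the theorem.  The first constructs $\phi$, and the
second shows that it is injective.

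\begin{lem}
\label{lem-phi}
There is a $*$-homomorphism $\phi : C^*(E) \to C^*(F)$ with
$\phi(s_g)=S_g$ for all $g \in E^1$ and $\phi(p_u)=P_u$ for all
$u \in F^0$.
\end{lem}

\begin{proof}
The $P_v$ with $v \in E^0$ are mutually orthogonal, and
$S_g^*S_g = t_{f_g}^*t_{f_g} = P_{r(g)}$ by (\ref{eq-w}).  Multiply
relation (3) for the vertex $v_n$ of $F$ by $w_{v_n}$ on the left and by
$w_{v_n}^*$ on the right.  The result is
\begin{equation}
\label{eq-key}
P_{v_n} = P_{v_{n+1}} + \sum_{g \in G(v,n)} S_gS_g^* .
\end{equation}
Adding these equations gives
\begin{equation}
\label{eq-sum}
P_v = P_{v_n} + \sum_{s(g)=v,\ d(g)<n} S_gS_g^*
\end{equation}
for every $n$ if $v$ is singular, and for $n=1$ if $v$ is regular.  All
the terms are projections, so the $S_gS_g^*$ with $s(g)=v$ are mutually
orthogonal subprojections of $P_v$.  For regular $v$, equation
(\ref{eq-sum}) is relation (3).  Hence $\{S_g,P_v\}$ is an $E$-family,
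and the universal property provides $\phi$.  By (\ref{eq-sum}),
$\phi(p_{v_n})=P_{v_n}$.
\end{proof}

Let $\K$ denote the compact operators on $\ell^2(\{0,1,2,\ldots\})$, with
matrix units $\eps_{m,n}$.

\begin{lem}
\label{lem-psi}
There is a $*$-homomorphism $\psi : C^*(F) \to C^*(E) \otimes \K$ with
$\psi(\phi(a)) = a \otimes \eps_{0,0}$ for all $a \in C^*(E)$.  In
particular, $\phi$ is injective.
\end{lem}

\begin{proof}
Put
$$
Q_{v_n} := p_{v_n} \otimes \eps_{n,n}, \qquad
T_{e^v_n} := p_{v_n} \otimes \eps_{n-1,n}, \qquad
T_{f_g} := s_g \otimes \eps_{d(g),0}.
$$
The $Q_u$ are mutually orthogonal projections because $p_{v_n} \leq p_v$,
and $T_x^*T_x = Q_{r(x)}$ for both kinds of edge.  The definition of
$p_{v_n}$, or relation (3) if $v$ is regular, shows that (\ref{eq-key})
also holds in $C^*(E)$:
\begin{equation}
\label{eq-key2}
p_{v_n} = p_{v_{n+1}} + \sum_{g \in G(v,n)} s_gs_g^* .
\end{equation}
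Tensoring this with $\eps_{n,n}$ gives
$Q_{v_n} = \sum_{s(x)=v_n} T_xT_x^*$.  Since $F$ has no singular vertices,
$\{T_x,Q_u\}$ is an $F$-family.  Let $\psi$ be the $*$-homomorphism it
determines.

By (\ref{eq-key2}) the projections $p_{v_n}$ decrease with $n$, so
\begin{equation}
\label{eq-psiw}
\psi(w_{v_n}) = p_{v_0}p_{v_1} \cdots p_{v_n} \otimes \eps_{0,n}
= p_{v_n} \otimes \eps_{0,n}.
\end{equation}
For $g \in G(v,n)$ we have $s_gs_g^* \leq p_{v_n}$, again by
(\ref{eq-key2}), and hence
$\psi(S_g) = p_{v_n}s_g \otimes \eps_{0,0} = s_g \otimes \eps_{0,0}$.
Also $\psi(P_v) = p_v \otimes \eps_{0,0}$ for $v \in E^0$.  Thus
$\psi \circ \phi$ and $a \mapsto a \otimes \eps_{0,0}$ agree on
generators.
\end{proof}

For any $X \subseteq F^0$, the finite partial sums of $\sum_{u \in X} q_u$
are projections, and their products with a fixed word in the generators
and their adjoints are eventually constant.  They therefore converge
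strictly to a projection in the multiplier algebra $M(C^*(F))$.  For
$X=F^0$ this projection is $1$.  For $X=E^0$ we call it $p$.  The corner
$pC^*(F)p$ is \emph{full} if it lies in no proper closed ideal of
$C^*(F)$.

\begin{thm}[Drinen and Tomforde]
\label{thm-corner}
For every graph $E$ and every desingularization $F$ of $E$, the map $\phi$
is an isomorphism of $C^*(E)$ onto $pC^*(F)p$, and this corner is full.
Hence $C^*(E)$ is Morita equivalent to $C^*(F)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-psi}, $\phi$ is an isomorphism onto the $C^*$-subalgebra
$B := \phi(C^*(E))$.  Let
$$
D := \operatorname{span}
\{ w_u^*\, b\, w_{u'} \,|\, u,u' \in F^0,\ b \in B \}.
$$
Each product $w_uw_{u'}^*$ lies in $B$ by (\ref{eq-w}) and
Lemma~\ref{lem-phi}, so $D$ is a $*$-algebra.  It contains the generators
of $C^*(F)$, because (\ref{eq-w}) gives
$$
q_u = w_u^*\,P_u\,w_u, \qquad
t_{e^v_n} = w_{v_{n-1}}^*\,P_{v_n}\,w_{v_n}, \qquad
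t_{f_g} = w_{s(f_g)}^*\,S_g\,w_{r(g)}.
$$
Therefore $D$ is dense, and so no proper closed ideal contains $B$.

Now $w_up = w_uq_up$ equals $P_u$ if $u \in E^0$ and $0$ otherwise.  In
both cases it lies in $B$.  Thus $pDp \subseteq B$, and by density
$pC^*(F)p \subseteq B$.  Conversely, the generators $P_v$ ($v \in E^0$)
and $S_g = P_{s(g)}S_gP_{r(g)}$ of $B$ lie in $pC^*(F)p$.  Hence
$B=pC^*(F)p$ is a full corner, and $pC^*(F)$ is an imprimitivity bimodule
between $B$ and $C^*(F)$.
\end{proof}

%------------------------------------------------------------------------
\section{Matrix structure}
\label{sec-matrix}
%------------------------------------------------------------------------

Theorem~\ref{thm-corner} places $C^*(E)$ inside $C^*(F)$.  The map $\psi$
gives a description in the opposite direction.

\begin{prop}
\label{prop-matrix}
The map $\psi$ is an isomorphism of $C^*(F)$ onto
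$$
\overline{\operatorname{span}}\,
\{ p_{v_m}\, a\, p_{v'_n} \otimes \eps_{m,n} \,|\,
v_m, v'_n \in F^0,\ a \in C^*(E) \}.
$$
\end{prop}

\begin{proof}
By (\ref{eq-psiw}), $\psi$ sends $w_{v_m}^*\phi(a)w_{v'_n}$ to
$p_{v_m}ap_{v'_n} \otimes \eps_{m,n}$.  Since $D$ is dense, this
identifies the range.  Suppose that $\psi(c)=0$ and $u,u' \in F^0$.  As
$pw_u=w_u$ for every $u$, the element $w_ucw_{u'}^*$ lies in
$pC^*(F)p = B$, where $\psi$ is injective by Lemma~\ref{lem-psi}.  So
$w_ucw_{u'}^*=0$, and (\ref{eq-w}) gives $q_ucq_{u'}=0$.  Since
$\sum_u q_u = 1$ strictly, $c=0$.
\end{proof}

\begin{ex}
Let $E$ have a single vertex and loops $g_1,g_2,\ldots$, so that
$C^*(E)=\mathcal{O}_\infty$, and take $d(g_j)=j-1$.  Then $F$ is
$$
\xymatrix{
v_0 \ar[r] \ar@(ul,dl)[] & v_1 \ar[r] \ar@/^/[l] &
v_2 \ar[r] \ar@/^1.2pc/[ll] & v_3 \ar[r] \ar@/^2pc/[lll] & \cdots
}
$$

\vspace*{.2in}

\noindent and $p_{v_n} = 1-\sum_{j \leq n} s_{g_j}s_{g_j}^*$.  The algebra
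$C^*(F)$ is the closure of the finitely supported matrices whose $(m,n)$
entry lies in $p_{v_m}\mathcal{O}_\infty p_{v_n}$.  The full corner of
Theorem~\ref{thm-corner} is the $(0,0)$ entry.
\end{ex}

Besides the theorem itself, the applications in \cite{DT} use the
extension of $E$-families to $F$-families and the effect of $J \mapsto pJp$
on ideals.  Both are visible in our formulas.

\begin{rem}
Let $\pi$ be a representation of $C^*(E)$ on $\mathcal{H}$, and set
$\rho := (\pi \otimes \mathrm{id}) \circ \psi$.  This is a representation
of $C^*(F)$ on $\mathcal{H} \otimes \ell^2$, and
$\rho \circ \phi = \pi \oplus 0$ by Lemma~\ref{lem-psi}.  Discarding the
part of $\bigoplus_{n \geq 1} \mathcal{H} \otimes \delta_n$ on which $\rho$
vanishes leaves the extension of \cite[Lemma~2.10]{DT}.
\end{rem}

\begin{cor}
\label{cor-ideal}
Let $X \subseteq F^0$.  If $J$ is the closed ideal of $C^*(F)$ generated
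by $\{q_u \,|\, u \in X\}$ and $I$ is the closed ideal of $C^*(E)$
generated by $\{p_u \,|\, u \in X\}$, then $pJp=\phi(I)$.
\end{cor}

\begin{proof}
Since $P_u = w_uq_uw_u^*$ and $q_u=w_u^*P_uw_u$, the ideal $J$ is also
generated by $\{P_u \,|\, u \in X\}$.  These projections lie under $p$, so
$pJp$ is the closed span of the sets $BP_uB = \phi(C^*(E)p_uC^*(E))$ with
$u \in X$.
\end{proof}

This accounts for the projections of the form $p_v - \sum s_gs_g^*$ that
occur as generators of ideals in \cite[Section~3]{DT}.  They correspond to
vertices on the tails.

%------------------------------------------------------------------------
\section{Concluding Remarks}
\label{sec-conc}
%------------------------------------------------------------------------

The proof of Theorem~\ref{thm-corner} depends on the fact that every $P_u$
belongs to $B$.  In the setting of \cite{Cr}, the projection attached to a
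vertex of the tree is recovered as a finite sum of differences taken over
the vertices that lie beyond it.  Along a tail the differences are
$P_{v_n}-P_{v_{n+1}}$, and there are infinitely many of them.  Equation
(\ref{eq-sum}) avoids this obstacle by working from the root: it expresses
$P_{v_n}$ as $P_v$ minus the contribution of the finitely many edges that
leave the tail before $v_n$.

Finally, countability was needed only to be sure that a function $d$
exists.  The statements and proofs above therefore hold without change for
graphs with arbitrarily many vertices, as long as each vertex emits at
most countably many edges.

\end{document}
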